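\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal Dynamic and Static Item Pricing\\ for Unknown Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts prices on $n$ items, one copy of each, and buyers with unknown subadditive valuations arrive one at a time. How close can her revenue come to the maximum social welfare? Chakraborty, Huang and Khanna obtained an $O(\log^2 n)$-approximation by changing the price between buyers. With prices that never change, Balcan, Blum and Mansour obtained $2^{O(\sqrt{\log n\log\log n})}$. For a seller who may price different items differently, the best lower bound in both settings was $\Omega(\log n)$.

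We improve both guarantees and prove matching lower bounds. The optimal ratio of dynamic pricing is
\[
\Big(\frac12+o(1)\Big)\frac{\ln^2 n}{\ln\ln n},
\]
and the optimal ratio of static pricing is $2^{\sqrt{2\log_2 n}}$, up to a factor $O(\log n)$. Both ratios are attained by strategies that put the same price on all items. The lower bounds hold for XOS buyers, against randomized non-uniform strategies that know the maximum welfare exactly and, in the dynamic case, adapt to past sales. In particular, no item pricing strategy gives a logarithmic approximation, and no static one gives a polylogarithmic approximation.
\end{abstract}

\section{Introduction}

In the \textsc{Item Pricing} problem with limited supply, a seller owns $n$ distinct items and meets $m$ buyers in sequence. Each buyer has a private subadditive valuation on sets of items. She looks at the posted prices and takes a set of unsold items for which value minus total price is largest. The seller wants to maximize revenue. The difficulty is that one buyer may cheaply remove items that a later buyer values highly, and the later buyer may then switch to a quite different set for which she pays very little.

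\medskip\noindent{\bf Pricing Strategies:}
We use the terminology of Chakraborty, Huang and Khanna~\cite{CHK}. A \emph{static} strategy fixes its prices once, while a \emph{dynamic} strategy may reset them before each buyer. A dynamic strategy is \emph{monotone} if no price ever rises. A strategy is \emph{uniform} if each buyer sees a single price on all items. Strategies may be randomized.

\medskip\noindent{\bf Social Welfare:}
The benchmark is $\opt$, the largest total value of an allocation of the items. A strategy is an $\alpha$-approximation if its expected revenue is at least $\opt/\alpha$ for all valuations and all arrival orders. As in \cite{BBM,CHK}, the seller has a constant-factor estimate of $\opt$. Without some information on the scale, no bounded ratio is possible even for one item.

\medskip\noindent{\bf Related Work:}
Balcan, Blum and Mansour~\cite{BBM} showed that a random static uniform price is a $2^{O(\sqrt{\log n\log\log n})}$-approximation, and that a single buyer with the harmonic valuation already forces a ratio of $\Omega(\log n)$. The work closest to ours is \cite{CHK}. Its main theorem is a dynamic uniform $O(\log^2 n)$-approximation. It also gives a monotone strategy with this ratio for random arrival order, and a static non-uniform $O(m\log\ell\log^3 n)$-approximation for XOS valuations with $\ell$ additive components. Its lower bounds, $\Omega((\log n/\log\log n)^2)$ for dynamic prices and $2^{\Omega(\sqrt{\log n})}$ for static prices, apply only to uniform strategies.

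Later progress concerns other information models or other objectives. Anshelevich and Sekar~\cite{AS} gave a static $O(\log^2 n)$-approximation for XOS buyers whose valuations are \emph{known}. They suggested that such knowledge is needed to profit from non-uniform static prices. Chawla et al.~\cite{CCD} approximate the ex ante buy-many revenue within $O(\log^2 n)$ when subadditive valuations come from known distributions. For the welfare objective, posted prices give ratios polynomial in $\log\log n$ under stochastic values or random order \cite{DKL,AKS,RS}. We know of no earlier improvement on the revenue guarantees of \cite{BBM,CHK} for unknown subadditive valuations.

\paragraph{Our Results and Techniques}
Table~\ref{tab} lists the results. In each row the upper bound is for subadditive buyers and the lower bound is for XOS buyers. Non-uniform prices turn out to give essentially no advantage in the worst case, whether or not they can change over time.

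\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|p{3.2cm}|c|c||c|c|}
\hline
{\bf Strategy} & {\bf Earlier upper} & {\bf Earlier lower} & {\bf Optimal ratio} & {\bf Thms.}\\
\hline
Dynamic uniform & $O(\log^2 n)$ & $\Omega\big((\frac{\log n}{\log\log n})^2\big)$ & $(\frac12+o(1))\frac{\ln^2 n}{\ln\ln n}$ & \ref{thm:dyn}, \ref{thm:dynlb}\\
\hline
Dynamic non-uniform & $O(\log^2 n)$ & $\Omega(\log n)$ & $(\frac12+o(1))\frac{\ln^2 n}{\ln\ln n}$ & \ref{thm:dyn}, \ref{thm:dynlb}\\
\hline
Monotone uniform, random order & $O(\log^2 n)$ & $\Omega\big((\frac{\log n}{\log\log n})^2\big)$ & $\Theta\big(\frac{\log^2 n}{\log\log n}\big)$ & \ref{thm:mon}\\
\hline
Static uniform & $2^{O(\sqrt{\log n\log\log n})}$ & $2^{\Omega(\sqrt{\log n})}$ & $2^{\sqrt{2\log n}\pm O(\log\log n)}$ & \ref{thm:stat}, \ref{thm:statlb}\\
\hline
Static non-uniform & $2^{O(\sqrt{\log n\log\log n})}$ & $\Omega(\log n)$ & $2^{\sqrt{2\log n}\pm O(\log\log n)}$ & \ref{thm:stat}, \ref{thm:statlb}\\
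\hline
\end{tabular}
\caption{Ratios for unknown valuations, with $\log$ to base 2. Earlier bounds are from \cite{BBM,CHK}. In the third row, $m$ is known and at least logarithmic in $n$.}
\label{tab}
\end{table}

Our strategies are those of \cite{BBM,CHK} with different price distributions. The gain comes from one inequality (Lemma~\ref{lem:band}). At price $p$ it credits the buyers with the welfare of the entire price range $[p,Kp]$, at a cost of $K$ times the revenue. Dynamic pricing already loses a factor $\ln n$ in turning utility into revenue, so taking $K$ close to $\ln n$ is free, and this saves a factor $\ln\ln n$. Telescoping over price scales is used in a similar spirit for welfare in \cite{DKL,AKS}.

Most of the work is in the lower bounds. We keep a pattern from \cite{BBM,CHK}: low-value buyers remove the underpriced items, and the high-value buyer then turns to an alternative that yields little revenue. New ingredients are needed against non-uniform prices. In the dynamic case, the low-value buyers of each item arrive at a random time scale, so that the seller cannot collect their value by lowering the price gradually. In the static case, the first buyer's choice encodes the distribution of the posted prices. She leaves behind a set on which the second buyer's demand runs out just before the expensive items begin.

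The lower bounds of \cite{CHK} hold even when the seller knows the valuations. Ours hide which item plays which role, and some such restriction is necessary. A seller who knows the valuations and the order gets $O(\log n)$ by offering each buyer only her optimal bundle, and \cite{AS} applies to static prices. We do not determine the best static ratio for known valuations, and our two static bounds still differ by a factor $O(\log^{3/2}n)$.

\section{Preliminaries}

Let $I$ be the set of $n$ items. Buyer $B_i$ has a nonnegative valuation $v_i$ with $v_i(\emptyset)=0$ and $v_i(S\cup T)\le v_i(S)+v_i(T)$. A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. This class is closed under sums and maxima. It contains $S\mapsto f(|S\cap A|)$ for every set $A$ and every nondecreasing concave $f$ with $f(0)=0$.

The seller is given a number $W$ with $\opt\le W\le 2\,\opt$. Prices lie in $(0,\infty]$. Dynamic prices may depend on the seller's coins and on all earlier purchases. Buyers break ties by an arbitrary fixed order on sets. We write $L=\ln n$ and $[k]=\{1,\dots,k\}$, and we assume throughout that $n$ is sufficiently large.

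\subsection{Notation}

For a set $A$ offered at uniform price $p$, let $\U_i(A,p)=\max_{S\subseteq A}(v_i(S)-p|S|)$, and let $\Phi_i(A,p)$ be the maximizing set that $B_i$ buys. An \emph{allocation} is a tuple $\T=(T_1,\dots,T_m)$ of disjoint sets. We put
\[
u_\T(p)=\sum_{i}\U_i(T_i,p).
\]
This function vanishes for $p\ge W$. We write $u$ for $u_\T$ when $\T$ is a fixed optimal allocation. Then $u(p)\ge\opt-np$.

\subsection{Utility and Revenue at a Uniform Price}

The first lemma is from \cite{BBM}.

\begin{lemma}\label{lem:int}
For $p\le W$ we have $\U_i(A,p)=\int_p^W|\Phi_i(A,q)|\,dq$.
\end{lemma}
\begin{proof}
The function $q\mapsto\U_i(A,q)$ is continuous and piecewise linear. Its slope is $-|\Phi_i(A,q)|$ away from the breakpoints, and its value at $W$ is zero.
\end{proof}

The second lemma is our only use of subadditivity.

\begin{lemma}\label{lem:band}
For all sets $A,T$, all $p>0$ and all $K\ge1$,
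\begin{equation}\label{eq:band1}
\U_i(A,p)\ \ge\ \U_i(T,p)-\U_i(T,Kp)-Kp\,|T\setminus A|.
\end{equation}
Consequently, if a run of a strategy uses only prices at least $p$, earns revenue $R$, and leaves the set $A_i$ available to $B_i$, then every allocation $\T$ satisfies
\begin{equation}\label{eq:band2}
\sum_i\U_i(A_i,p)+KR\ \ge\ u_\T(p)-u_\T(Kp).
\end{equation}
\end{lemma}
\begin{proof}
Let $S=\Phi_i(T,p)$ and $Z=S\setminus A$. By subadditivity,
\[
\U_i(A,p)\ge v_i(S\cap A)-p|S\cap A|\ge \big(v_i(S)-p|S|\big)-v_i(Z).
\]
Since $Z\subseteq T$, we have $v_i(Z)\le\U_i(T,Kp)+Kp|Z|$, which gives \eqref{eq:band1}. The sets $T_i\setminus A_i$ are disjoint and consist of sold items, so $p\sum_i|T_i\setminus A_i|\le R$. Summing \eqref{eq:band1} over $i$ gives \eqref{eq:band2}.
\end{proof}

\section{An Improved Guarantee for Static Uniform Pricing}

Let $k$ be the least integer with $k(k+1)/2\ge\log(4n)$, and let $p_j=W2^{-j(j+1)/2}$ for $0\le j\le k$. The strategy picks $j\in[k]$ uniformly at random and prices every item at $p_j$.

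\begin{theorem}\label{thm:stat}
For subadditive buyers, this strategy is an $O\big(\sqrt{\log n}\cdot2^{\sqrt{2\log n}}\big)$-approximation.
\end{theorem}
\begin{proof}
Let $R_j$ be the revenue and $U_j$ the total utility of the buyers at price $p_j$. Put $\sigma_j=\sum_{s=1}^j(U_s+2^sR_s)$, with $\sigma_0=0$. Since $p_{s-1}=2^sp_s$, inequality \eqref{eq:band2} gives $u_\T(p_s)-u_\T(p_{s-1})\le U_s+2^sR_s$. As $u_\T(p_0)=0$, we obtain
\begin{equation}\label{eq:sigma}
u_\T(p_j)\le\sigma_j\qquad\text{for every allocation $\T$ and every $0\le j\le k$.}
\end{equation}
Now take $\T$ to be the allocation that the buyers choose at price $p_j$. It satisfies $u_\T(p_{j-1})\ge U_j-2^jR_j$, so \eqref{eq:sigma} yields $U_j\le\sigma_{j-1}+2^jR_j$. Hence $\sigma_j\le2\sigma_{j-1}+2^{j+1}R_j$, and by induction $\sigma_k\le2^{k+1}\sum_jR_j$.

For the optimal allocation, \eqref{eq:sigma} gives $\sigma_k\ge\opt-np_k\ge\opt/2$. The expected revenue is therefore at least $\opt/(k2^{k+2})$, and $k=\sqrt{2\log n}+O(1)$.
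\end{proof}

\section{Dynamic Pricing Strategies}

\subsection{An Optimal Dynamic Uniform Strategy}

Following \cite{CHK}, we choose a threshold once and draw a fresh price above it for each buyer. Let
\[
K=L/\ln L,\qquad \Lambda=\ln(2nK),\qquad Z=\Lambda^2/2+K\Lambda,\qquad p(x)=We^{-x}.
\]
At the start, draw $x\in[0,\Lambda]$ with density $(x+K)/Z$. For each buyer, draw $y\in[0,x]$ uniformly and independently, and price all unsold items at $p(y)$.

\begin{theorem}\label{thm:dyn}
For subadditive buyers, this strategy is a $(\frac12+o(1))\frac{\ln^2n}{\ln\ln n}$-approximation.
\end{theorem}
\begin{proof}
Let $R(x)$ be the expected revenue given $x$. The set $A_i$ available to $B_i$ is determined before her price is drawn. By Lemma~\ref{lem:int}, her expected payment given $x$ and $A_i$ is
\[
\frac1x\int_0^xp(y)\,|\Phi_i(A_i,p(y))|\,dy=\frac{\U_i(A_i,p(x))}{x}.
\]
Taking expectations in \eqref{eq:band2} thus gives $(x+K)R(x)\ge u(p(x))-u(p(x-\ln K))$. We integrate this over $[0,\Lambda]$. Since $u(p(x))=0$ for $x\le0$, the revenue $R$ satisfies
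\[
Z\cdot\E[R]\ \ge\ \int_{\Lambda-\ln K}^{\Lambda}u(p(x))\,dx\ \ge\ \opt\ln K-nWKe^{-\Lambda}\ \ge\ (\ln K-1)\,\opt .
\]
Finally, $Z=(\frac12+o(1))L^2$ and $\ln K-1=(1-o(1))\ln L$.
\end{proof}

\subsection{Lower Bound for All Dynamic Strategies}\label{sec:dynlb}

We now show that neither non-uniform prices nor adaptivity can improve Theorem~\ref{thm:dyn}, even in the leading constant.

\begin{theorem}\label{thm:dynlb}
Every dynamic strategy has ratio at least $(\frac12-o(1))\frac{\ln^2n}{\ln\ln n}$ on XOS buyers. This holds even if the seller knows $\opt$ and the number of buyers exactly.
\end{theorem}

Fix $\eps\in(0,1/3)$. In this subsection the parameters are
\[
h=\Big\lceil\frac{L}{\ln L}\Big\rceil,\quad m=4^h,\quad \Lambda=L-\ln m-5\ln L,\quad K=L\ln^2L,\quad c=\frac{1-3\eps}{1+\ln K}.
\]
Also let $\ell=\lfloor\Lambda\rfloor+1$, and let $r=2^d$ be the power of two in $[L^4,2L^4)$. Note that $\Lambda=(1-o(1))L$, that $\ell+1\le L$, and that $m$ grows faster than every power of $L$. Buyer $B_t$ arrives in round $t\in[m]$.

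\paragraph{Random schedules:}
A \emph{schedule} is drawn as follows. Choose $s\in[h]$ and $a\in[m]$ uniformly and independently, and let $Q=\{a,\dots,a+r2^s-1\}$. Form $J$ by including each element of $Q$ independently with probability $2^{-s}$. Independently of $J$, choose the \emph{owner} $t$ uniformly from $Q$. The elements of $J$ smaller than $t$ are the \emph{rivals}. The schedule is \emph{valid} if $Q\subseteq[m]$. A given $t\in[m]$ is the owner of a valid schedule with probability at most $1/m$, with equality when $r\sqrt m\le t\le m-r\sqrt m+1$.

Given $X:[m]\to\{0,\dots,\ell\}$, extended to all integers with period $m$, call $i\in Q$ a \emph{record} if $X(i)>X(j)$ for every $j\in J$ with $j<i$. The next lemma says that no fixed sequence has many records. The idea that a fixed sequence looks locally stationary at a random scale appears in \cite{Dru,FKT}.

\begin{lemma}\label{lem:rec}
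For every $X$: (a) the owner is a record with probability at most $L^{-3}$; (b) the expected number of records in $J$ is $O(\ln^2L)$.
\end{lemma}
\begin{proof}
(a) Fix $s$ and $a$. Whether $i$ is a record is independent of whether $i\in J$. So the expected number of records in $J$ is $2^{-s}\sum_{i\in Q}\pr[i\text{ is a record}]=r\cdot\pr[t\text{ is a record}]$. Records in $J$ have distinct values, so there are at most $L$ of them. Since $r\ge L^4$, part (a) follows.

(b) The first $2^s$ positions of $Q$ contain one element of $J$ in expectation. The rest of $Q$ is the union of the $d$ blocks $\{a+2^q,\dots,a+2^{q+1}-1\}$, where $q=s+i$ and $0\le i<d$. As $d=O(\ln L)$, it suffices to show for each fixed $i$ that the block contains $O(\ln L)$ records of $J$ in expectation.

Let $\theta=2^{-i}\ln L$. Let $f_j(a,q)$ be the fraction of positions in $\{a,\dots,a+2^q-1\}$ at which $X\ge j$. Given $s$ and $a$, classify each value $j\in\{0,\dots,\ell\}$ using $f=f_j(a,q)$ and $f'=f_j(a+2^q,q)$.
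\begin{itemize}
\item Suppose $f\ge\theta$. A record of value $j$ in the block requires $J$ to miss at least $\theta2^q$ specified earlier positions. This has probability at most $\exp(-\theta2^{q-s})=1/L$. All such values together contribute at most $1$.
\item Suppose $f'<4\theta$. By considering the least such $j$, we see that fewer than $4\theta2^q$ positions of the block carry any of these values. Together they contribute at most $4\ln L$.
\item Otherwise $f<\theta$ and $f'\ge4\theta$, and we say that $j$ \emph{jumps}. It contributes at most $1$.
\end{itemize}
Fix $j$. Let $\psi(z)=\min\{z,2\theta\}$ and $\Psi(q)=\E_a[\psi(f_j(a,q))]\in[0,2\theta]$. By periodicity, $f$ and $f'$ have the same distribution over $a$. Hence
\[
\Psi(q+1)-\Psi(q)=\E_a\Big[\psi\Big(\frac{f+f'}2\Big)-\frac{\psi(f)+\psi(f')}2\Big]\ge\frac\theta2\,\pr_a[j\text{ jumps}],
\]
because the expression in brackets is nonnegative by concavity, and is at least $\theta/2$ at a jump. Summing over $s\in[h]$ shows that $j$ jumps with probability at most $4/h$. So the block contributes at most $1+4\ln L+4L/h=O(\ln L)$.
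\end{proof}

\paragraph{The hard instance:}
Each item $g$ independently draws one of the following \emph{types}.
\begin{itemize}
\item With probability $1/L$ it is a \emph{decoy}, with an owner chosen uniformly from $[m]$.
\item With probability density $\frac mn\,c\,xe^x$, for $x\in[\sqrt L,\Lambda]$, it is a \emph{prize} of \emph{depth} $x$ and weight $w(g)=e^{-x}$. It then draws an independent schedule, which names its owner and rivals.
\item Otherwise, and also if the schedule drawn is invalid, it is \emph{blank}.
\end{itemize}
Prizes have total probability at most $\frac mnLe^\Lambda=L^{-4}$, so an item is blank with probability at least $1-2/L$. Let $D_t$ and $P_t$ be the decoys and the prizes owned by $t$, and let $P'_t$ be the prizes for which $t$ is a rival. These three sets are disjoint. With $H(j)=1+\frac12+\dots+\frac1j$ and $w(S)=\sum_{g\in S}w(g)$, buyer $B_t$ has the XOS valuation
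\[
v_t(S)=\max\big\{w(S\cap P_t),\ H(|S\cap D_t|)\big\}+\frac{w(S\cap P'_t)}K .
\]
The decoys play the role of the private items in \cite{CHK}. Let $A_t=w(P_t)$, $A=\sum_tA_t$ and $\bar A=\E[A]$.

\begin{lemma}\label{lem:opt}
We have $\bar A=(1-3\eps+o(1))\frac{mL^2}{2\ln L}$. With probability $1-o(1)$, $|\opt-\bar A|\le m/L$.
\end{lemma}
\begin{proof}
We have $\E[A_t]\le c(\Lambda^2-L)/2$, with equality for all but $2r\sqrt m$ buyers. This gives the first claim. Both $A_t$ and $A$ are sums of independent terms in $[0,e^{-\sqrt L}]$, so their variances are at most $L^2e^{-\sqrt L}$ and $\bar A$ respectively. For the buyers with equality, Chebyshev's inequality gives $\pr[A_t<2H(n)]\le L^2e^{-\sqrt L}$.

Clearly $\opt\ge A$. In any allocation, the items of $P_t\cup D_t$ contribute at most $\max\{A_t,H(n)+A_t/K\}$ to the welfare. This equals $A_t$ if $A_t\ge2H(n)$, and never exceeds $A_t+H(n)$. Therefore
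\[
\E|\opt-\bar A|\le\sqrt{\bar A}+H(n)\big(2r\sqrt m+mL^2e^{-\sqrt L}\big)=o(m/L),
\]
and Markov's inequality completes the proof.
\end{proof}

\paragraph{What the seller can learn:}
Fix a deterministic strategy, and let it name a price for every item in every round, sold or not. It can use only finitely many prices, so almost surely no price equals $w(g)/K$ for a prize $g$.

An item $g$ is \emph{exposed} in the first round $t$ such that either $t$ is its owner, or $t$ is one of its rivals and its price is below $w(g)/K$. Until then it is \emph{hidden}. Let $\Hist_t$ list the items exposed before round $t$, with their types and rounds of exposure. No buyer takes an item that stays hidden. So $\Hist_t$ determines the purchases before round $t$, and hence the prices up to and including round $t$.

A given history occurs exactly when the listed items have the listed types, and every other item has a type that its own prices in this history would not have exposed. These are separate conditions on separate items, and blanks are never exposed. With $\kappa=(1-2/L)^{-1}$, we obtain two facts.
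\begin{itemize}
\item[(F1)] Given $\Hist_t$, the hidden items have independent types. For each of them, the conditioning multiplies the probability of the types that remain possible by a factor in $[1,\kappa]$.
\item[(F2)] Suppose an item incurs a nonnegative charge when it is exposed, depending only on its type and its own prices so far. Then its expected charge is at most $\kappa$ times the supremum of the expected charge over price sequences fixed in advance.
\end{itemize}
To see (F2), use (F1) to bound the expected charge in round $t$, given $\Hist_t$, by $\kappa$ times the expected charge in round $t$ of a fresh independent type facing the same prices. Then sum over $t$.

For an item with prices $p_1,\dots,p_m$, put
\[
z_i=\ln\frac1{Kp_i},\qquad X(i)=\min\big\{\ell,\max\{0,\lfloor z_i\rfloor\}\big\}.
\]
A rival $i$ buys an available prize of depth $x$ exactly when $x<z_i$. Records of a prize refer to this $X$ and to its own schedule. We now bound the two sources of revenue.

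\begin{lemma}\label{lem:rivals}
The expected revenue from prizes sold to rivals is $o(m)$.
\end{lemma}
\begin{proof}
Fix a price sequence for one item. Suppose the item is a prize of depth $x$ bought by rival $i$, and let $j=X(i)$. All earlier rivals $i'$ have $z_{i'}\le x<z_i$, so $j$ is the value of some record in $J$. Moreover $x<j+1$, and the price paid is at most $e^{-j}/K$. The schedule is independent of the depth. Given the schedule, each record value $j$ therefore accounts for expected revenue at most
\[
\frac{e^{-j}}K\cdot\frac mn\,cL\,e^{j+1}=\frac{e\,cmL}{nK}.
\]
By Lemma~\ref{lem:rec}(b) and (F2), the total over all items is $O(cmL\ln^2L/K)=O(cm)=o(m)$.
\end{proof}

\begin{lemma}\label{lem:owners}
The expected revenue from items sold to their owners is at most $(1+o(1))m$.
\end{lemma}
\begin{proof}
Let $Y_t$ be what $B_t$ pays for items of $P_t\cup D_t$. She never buys from both sets. If she buys $j$ decoys, each costs at most its marginal value $1/j$, so $Y_t\le1$.

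Call a prize in $P_t$ \emph{affordable} if in round $t$ it is unsold and priced at most its weight. Such a prize is hidden when the round begins. Let $N=\lceil n/L^3\rceil$. Let $C_t$ consist of the $N$ cheapest hidden items at the start of round $t$, with ties broken by index, or of all hidden items if there are fewer. An affordable prize is \emph{special} if it lies in $C_t$ or if $t$ is a record for it, and \emph{ordinary} otherwise. Let $V_t$ and $V'_t$ be the total weights of the ordinary and the special prizes. We always have $Y_t\le1+V_t+V'_t$.

Under the original distribution, an item contributes expected weight at most $L^2/n$ to each $P_t$. Applying (F1) to $C_t$, and (F2) with Lemma~\ref{lem:rec}(a) to the records, gives
\begin{equation}\label{eq:special}
\sum_t\E[V'_t]\le\kappa\,mN\frac{L^2}n+\kappa\,mL^2\cdot L^{-3}=O(m/L).
\end{equation}

Now condition on $\Hist_t$. Let $\pi$ be the $N$th lowest price of a hidden item, or $\infty$ if there is none, and let $y=\min\{\Lambda,\ln(1/\pi)\}$. An ordinary prize has price at least $\pi$, so its depth $x$ is at most $y$. If $y<\sqrt L$, then $V_t=0$ and $Y_t\le1+V'_t$. Assume that $y\ge\sqrt L$.

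For an ordinary prize, $t$ is not a record, so some rival $i$ with $X(i)\ge X(t)$ declined it. Thus $x\ge X(i)\ge X(t)$. Since $x<\ell$, this implies $X(t)<\ell$, and so $X(t)>z_t-1$. Affordability means that $x\le z_t+\ln K$. The depth is therefore confined to an interval of length $1+\ln K$ determined by the current price. By (F1),
\[
\E[V_t\mid\Hist_t]\le\kappa\,c\,y\,(1+\ln K)\le(1-2\eps)y .
\]
As $V_t$ is a sum of conditionally independent terms in $[0,e^{-\sqrt L}]$, its conditional variance is at most $Le^{-\sqrt L}$. Also by (F1), $|C_t\cap D_t|$ is a sum of independent indicators with mean at least $N/(Lm)\ge Le^\Lambda$. By Chebyshev's inequality, except with conditional probability $2Le^{-\sqrt L}$,
\begin{equation}\label{eq:good}
V_t\le(1-\eps)(y-1)\qquad\text{and}\qquad|C_t\cap D_t|\ge e^\Lambda .
\end{equation}

Suppose \eqref{eq:good} holds. Then $B_t$ can buy $\lfloor e^y\rfloor$ decoys at price at most $e^{-y}$ each, for a utility of at least $y-1$. She buys from $P_t$ only if $V_t+V'_t\ge y-1\ge V_t/(1-\eps)$, in which case $V_t+V'_t\le V'_t/\eps$. So $Y_t\le1+V'_t/\eps$. By the Cauchy--Schwarz inequality, the event that \eqref{eq:good} fails contributes at most $\big((L^2+1)\cdot2Le^{-\sqrt L}\big)^{1/2}=o(1)$ to the expectation of $V_t$. Hence $\E[Y_t]\le1+\E[V'_t]/\eps+o(1)$, uniformly in $t$. Summing and using \eqref{eq:special} proves the lemma.
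\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynlb}]
Let $W=\bar A+m/L$. Add one item, and a last buyer who wants only that item. Her value for it is $W-\opt$ if this lies in $[0,2m/L]$, and zero otherwise. By Lemma~\ref{lem:opt}, the enlarged instance has optimum exactly $W$ with probability $1-o(1)$.

Run any strategy with input $W$, extending it arbitrarily to histories that contradict this input. For every outcome of its coins, Lemmas~\ref{lem:rivals} and~\ref{lem:owners} bound its expected revenue on the random instance by $(1+o(1))m$. Hence on some instance with optimum $W$, its expected revenue is at most $(1+o(1))m$. Its ratio on $n+1$ items is thus at least $(1-3\eps-o(1))L^2/(2\ln L)$, and $\eps$ was arbitrary.
\end{proof}

\section{Dynamic Monotone Pricing in Random Order}

Suppose that the buyers arrive in uniformly random order, and that the seller knows their number $m\ge L$. As in \cite{CHK}, we let the price decay geometrically. Put $\delta=\ln(4nL)/m\le2$, and offer the $t$th buyer the uniform price $p_t=We^{-\delta t}$.

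\begin{theorem}\label{thm:mon}
For subadditive buyers in random order, this strategy is an $O(\log^2n/\log\log n)$-approximation. For XOS buyers in random order, every dynamic strategy has worst-case ratio $\Omega(\log^2n/\log\log n)$, even if it knows $m$.
\end{theorem}
\begin{proof}
We first bound utility by revenue, using the insertion argument of \cite{CHK}. Fix $B_i$ and the relative order of the other buyers. When $B_i$ is inserted at position $t$, let $A_t$ be the set available to her, $U_t$ her utility and $R_t$ her payment. Put $U_0=0$. The sets $A_t$ decrease with $t$, so her choice at position $t$ is also available at position $t-1$. Hence $U_t-U_{t-1}\le(e^\delta-1)R_t$. This also holds for $t=1$, because $p_0=W$. So every $U_t$ is at most $m(e^\delta-1)=O(L)$ times her average payment. The expected total utility is therefore $O(L)\cdot\E[R]$, where $R$ is the revenue.

Let $d=\lceil(\ln L)/\delta\rceil\le m$ and $K=e^{\delta d}=O(L)$, and define $p_t$ by the same formula for $t\le0$. Let $\T$ be the optimal allocation. By \eqref{eq:band1},
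\[
U_t\ge\U_i(T_i,p_t)-\U_i(T_i,p_{t-d})-Kp_t|T_i\setminus A_t| .
\]
Here $p_t|T_i\setminus A_t|$ is at most the revenue from the items of $T_i$. We average over $t$ and the order of the other buyers, and sum over $i$, to get
\[
O(L)\cdot\E[R]\ \ge\ \frac1m\sum_{t=1}^m\big(u(p_t)-u(p_{t-d})\big)=\frac1m\sum_{t=m-d+1}^mu(p_t)\ \ge\ \frac d{2m}\,\opt .
\]
The last step uses $p_t\le Lp_m=W/(4n)$ for $t>m-d$. Since $d/m=\Omega((\ln L)/L)$, the upper bound follows.

For the lower bound, modify the instance of Section~\ref{sec:dynlb}. Give each prize a uniformly random owner, and make all other buyers its rivals. Take $K=L^2$, define $c$ from $K$ as before, and omit the extra buyer. The distribution is now invariant under permutations of the buyers, so a random order is equivalent to a fixed one.

Rivals pay at most $A/K$ in total, which has expectation $o(m)$. Facts (F1) and (F2) still hold: an exposed prize may now be sold in a later round, but its type is already part of the history. Define records using $J=[m]$. The owner is then a record with probability at most $L/m\le L^{-3}$, so the proof of Lemma~\ref{lem:owners} is unchanged, and the expected revenue is at most $(1+o(1))m$. The proof of Lemma~\ref{lem:opt} gives $\bar A=\Theta(mL^2/\ln L)$, and shows that $W=\bar A+m/L$ is a valid estimate of $\opt$ with probability $1-o(1)$. We conclude as in Theorem~\ref{thm:dynlb}.
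\end{proof}

\section{Lower Bound for Static Non-Uniform Pricing}

Finally, we show that non-uniform prices improve Theorem~\ref{thm:stat} by at most a polylogarithmic factor.

\begin{theorem}\label{thm:statlb}
Every static strategy has ratio $\Omega\big(2^{\sqrt{2\log n}}/\log n\big)$. This holds with two XOS buyers, even if the seller knows the entire instance up to a permutation of the items.
\end{theorem}

We use Hoeffding's inequality for sampling without replacement~\cite{Hoe}. It states that the number of marked elements in a uniformly random subset of size $s$ differs from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/s)$.

\paragraph{The items:}
Let $k=\lfloor\sqrt{2\log n}\rfloor-5$, $r=10k$, $b=2-3/r$ and $\gamma=4^{-k}$. Put $n_{k+1}=2^{5k}$, and for $j\in[k]$ put $w_j=\lceil b^{k-j}\rceil$ and $n_j=w_jn_{j+1}$. For $j\in[k+1]$ let $\tau_j=1/n_j$. Then $\tau_1\le\dots\le\tau_{k+1}$, and
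\[
n_j\tau_{j+1}=w_j\le2^{k-j},\qquad w_1\ge2^{k-2},\qquad w_j\le bw_{j+1}+1\quad(j<k).
\]
Take disjoint sets $I_1,\dots,I_k,D$ with $|I_j|=rn_j$ and $|D|=n_{k+1}$. They contain at most $(rk+1)2^{k(k-1)/2+5k}\le2^{(k+5)^2/2}\le n$ items. The remaining items are worthless.

A \emph{profile} is a vector $\rho\in\{0,\gamma,2\gamma,\dots,1\}^k$. There are $2^{O(k^2)}$ profiles. For each $\rho$ and $j$, fix a set $C_j^\rho\subseteq I_j$ of size $n_j$ such that
\begin{equation}\label{eq:design}
|C_j^\rho\cap C_j^{\rho'}|\le2n_j/r\qquad\text{whenever }\rho\ne\rho'.
\end{equation}
Independent random sets have this property with positive probability, since each constraint fails with probability at most $2\exp(-2n_j/r^2)$.

\paragraph{The buyers:}
Let $\beta_\rho=1+2(r-1)\sum_j(1-\rho_j)$. Buyer $B_1$ arrives first. The valuations are
\begin{align*}
v_1(S)&=\max_\rho\Big\{\beta_\rho\min\{|S\cap D|,1\}+\sum_{j=1}^k4\tau_j\min\big\{|S\cap(I_j\setminus C_j^\rho)|,\ \rho_j(r-1)n_j\big\}\Big\},\\
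v_2(S)&=\max_\rho\ \sum_{j=1}^k\tau_{j+1}\min\big\{|S\cap C_j^\rho|,\ \rho_jn_j\big\}.
\end{align*}
Both are XOS, and all the caps are integers. We have $v_1(I)\le4rk$ and $v_2(I)=\sum_jw_j$. Hence $2^{k-2}\le\opt\le2^k+4rk$.

We say that a buyer \emph{uses} $\rho$ if $\rho$ attains the maximum at the set she buys. That set is then optimal for the term indexed by $\rho$, and no other term offers more utility. In particular, she buys only items that this term values. Within each capped summand she takes the cheapest items first, until she reaches the cap or the items stop being profitable.

\paragraph{Typical prices:}
Given a price vector, let $F(t)$ be the fraction of all $n$ items priced at most $t$, and let $N(A,t)$ be the number of such items in $A$. Call the vector \emph{typical} if
\begin{equation}\label{eq:typ}
\big|N(A,t)-F(t)|A|\big|\le\gamma n_j\qquad\text{for all }t
\end{equation}
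whenever $A$ has the form $C_j^\rho$, $I_j\setminus C_j^\rho$ or $C_j^\rho\cap C_j^{\rho'}$, and also for $A=D$ with $j=k+1$.

The first lemma shows that the profile used by $B_1$ approximates $F$. The second shows that this forces $B_2$ to pay little.

\begin{lemma}\label{lem:first}
Suppose that the prices are typical, that $F(\tau_k)>\gamma$, and that $B_1$ uses $\rho$. Then for each $j\in[k]$,
\begin{equation}\label{eq:rho}
F(\tau_j)-\gamma\le\rho_j\le F(3\tau_j)+\gamma .
\end{equation}
Moreover, she leaves all of $C_j^\rho$ unsold, and she leaves at most $r\gamma n_j$ items of price at most $\tau_j$ in $I_j\setminus C_j^\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq:typ}, the cheapest item in $D$ has a price $\pi\le\tau_k<1\le\beta_{\sigma}$ for every profile $\sigma$. For an integer cap $q$, the best utility under the valuation $z\min\{|S\cap A|,q\}$ is $\int_0^z\min\{q,N(A,t)\}\,dt$. So the best utility of $B_1$ under the term $\sigma$ is
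\[
\beta_\sigma-\pi+\sum_j\int_0^{4\tau_j}\min\big\{\sigma_j(r-1)n_j,\ N(I_j\setminus C_j^\sigma,t)\big\}\,dt .
\]
By \eqref{eq:typ}, this is within $4k\gamma$ of
\[
1+2(r-1)k-\pi+(r-1)\sum_jh_j(\sigma_j),\qquad\text{where}\quad h_j(y)=\int_0^4\min\{y,F(s\tau_j)\}\,ds-2y .
\]
The slope of $h_j$ is at least $1$ for $y<F(\tau_j)$, and at most $-1$ for $y>F(3\tau_j)$. If \eqref{eq:rho} failed, moving $\rho_j$ by $\gamma$ towards the stated interval would raise her utility by at least $(r-1)\gamma-8k\gamma>0$. This proves \eqref{eq:rho}.

The term $\rho$ does not value $C_j^\rho$, so she buys none of it. In $I_j\setminus C_j^\rho$ she buys the cheapest items first, and every item priced at most $\tau_j$ is profitable. If she leaves any such items, their number is $N(I_j\setminus C_j^\rho,\tau_j)-\rho_j(r-1)n_j$. This is at most $r\gamma n_j$ by \eqref{eq:typ} and \eqref{eq:rho}.
\end{proof}

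\begin{lemma}\label{lem:second}
Every typical price vector earns revenue $O(k^2)$.
\end{lemma}
\begin{proof}
Buyer $B_1$ pays at most $v_1(I)=O(k^2)$, so consider $B_2$. Let $M=\sum_{j=1}^kw_jF(\tau_j)$. From $w_j\le bw_{j+1}+1$ and $w_k=1$ we get
\begin{equation}\label{eq:shift}
\sum_{j=1}^kw_jF(\tau_{j+1})\le bM+k .
\end{equation}
Whichever profile $\sigma$ she uses, in $I_j$ she buys only items of $C_j^\sigma$ priced at most $\tau_{j+1}$. She therefore pays at most $\sum_jw_j(F(\tau_{j+1})+\gamma)\le2M+k+1$. This settles the case $M\le4rk$.

Suppose $M>4rk$. Then $F(\tau_k)\ge M/2^k>\gamma$, so Lemma~\ref{lem:first} applies to the profile $\rho$ used by $B_1$. We claim that $B_2$ also uses $\rho$. Under this term she can take at least $(F(\tau_j)-\gamma)n_j$ items of $C_j^\rho$ within the cap, at price at most $\tau_j$ each. Doing so for every $j$ costs at most $k$, and gives utility at least $M-k-1$.

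Under a term $\rho'\ne\rho$, only unsold items of $C_j^{\rho'}$ priced at most $\tau_{j+1}$ are useful. They are of three kinds:
\begin{itemize}
\item at most $(F(\tau_{j+1})-F(\tau_j)+2\gamma)n_j$ are priced above $\tau_j$, by \eqref{eq:typ};
\item at most $(\frac2rF(\tau_j)+\gamma)n_j$ are priced at most $\tau_j$ and lie in $C_j^\rho$, by \eqref{eq:design} and \eqref{eq:typ};
\item at most $r\gamma n_j$ are priced at most $\tau_j$ and lie outside $C_j^\rho$, by Lemma~\ref{lem:first}.
\end{itemize}
Each is worth $\tau_{j+1}$. By \eqref{eq:shift}, her utility under $\rho'$ is at most
\[
\Big(b-1+\frac2r\Big)M+k+(r+3)\gamma2^k\ \le\ M-\frac Mr+k+1\ <\ M-k-1 .
\]
This proves the claim.

So $B_2$ buys at most $\rho_jn_j\le(F(3\tau_j)+\gamma)n_j$ items of $C_j^\rho$, cheapest first. That set is entirely unsold, and it has at least $(F(3\tau_j)-\gamma)n_j$ items priced at most $3\tau_j$. Hence at most $2\gamma n_j$ of her purchases there cost more than $3\tau_j$, and each of those costs at most $\tau_{j+1}$. She pays at most $\sum_j(3+2\gamma w_j)\le3k+1$.
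\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:statlb}]
Relabel the items by a uniformly random permutation, which does not change $\opt$. Fix any price vector. By Hoeffding's inequality, \eqref{eq:typ} fails for a given $A$ and $t$ with probability at most $2\exp(-2\gamma^2n_j/r)\le2\exp(-2^k/r)$. There are $2^{O(k^2)}$ sets $A$, and at most $n+1=2^{O(k^2)}$ values of $t$ need to be checked. So the vector is typical except with probability at most $4^{-k}$.

The revenue never exceeds $\opt=O(2^k)$, so by Lemma~\ref{lem:second} its expectation is $O(k^2)$. The same bound holds for any distribution over price vectors. Thus every static strategy has expected revenue $O(k^2)$ on some relabeling, and its ratio is $\Omega(2^k/k^2)=\Omega\big(2^{\sqrt{2\log n}}/\log n\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E.~Anshelevich and S.~Sekar.
Price doubling and item halving: Robust revenue guarantees for item pricing.
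In \emph{EC}, 2017. arXiv:1611.02442.

\bibitem{AKS} S.~Assadi, T.~Kesselheim, and S.~Singla.
Improved truthful mechanisms for subadditive combinatorial auctions: Breaking the logarithmic barrier.
In \emph{SODA}, 2021.

\bibitem{BBM} M.-F.~Balcan, A.~Blum, and Y.~Mansour.
Item pricing for revenue maximization.
In \emph{EC}, 2008.

\bibitem{CHK} T.~Chakraborty, Z.~Huang, and S.~Khanna.
Dynamic and non-uniform pricing strategies for revenue maximization.
In \emph{FOCS}, pages 495--504, 2009. arXiv:0905.3191.

\bibitem{CCD} S.~Chawla, D.~Christou, T.~Dang, Z.~Huang, G.~Kehne, and R.~Rezvan.
A multi-dimensional online contention resolution scheme for revenue maximization.
In \emph{SODA}, 2025. arXiv:2404.14679.

\bibitem{Dru} A.~Drucker.
High-confidence predictions under adversarial uncertainty.
In \emph{ITCS}, 2012.

\bibitem{DKL} P.~D\"utting, T.~Kesselheim, and B.~Lucier.
An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions.
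In \emph{FOCS}, 2020. arXiv:2004.09784.

\bibitem{FKT} U.~Feige, T.~Koren, and M.~Tennenholtz.
Chasing ghosts: Competing with stateful policies.
In \emph{FOCS}, 2014.

\bibitem{Hoe} W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{RS} A.~Rubinstein and S.~Singla.
Improved combinatorial auctions with and without samples.
arXiv:2610.17517, 2026.

\end{thebibliography}

\end{document}
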